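\documentclass[a4paper,11pt]{amsart}

\usepackage{amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[A short proof of the Fukui-Kurdyka-Paunescu Conjecture]
{A short proof of the Fukui-Kurdyka-Paunescu Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Fukui-Kurdyka-Paunescu Conjecture, Multiplicity, Arc-analytic mapping, Semi-bi-Lipschitz homeomorphism}
\subjclass[2010]{14B05, 14P15, 32S50}

\begin{abstract}
Fernandes, Jelonek and Sampaio proved that two germs of real analytic sets have the same multiplicity mod $2$ if there is a subanalytic arc-analytic bi-Lipschitz homeomorphism $h$ between them. We give a short proof of this theorem, by counting the endpoints of two fibres of a linear homotopy. Its only topological ingredient is that a finite graph has an even number of vertices of odd valence. The proof also gives more: instead of the bi-Lipschitz condition, it is enough that $\|h(x)\|$ be comparable to $\|x\|$.
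\end{abstract}

\maketitle

\section{Introduction}

In 1971, Zariski \cite{Zariski} asked whether the embedded topological type of a complex hypersurface germ determines its multiplicity. Over the reals, topology does not even determine the parity of the multiplicity, as a line and a cusp show. Fukui, Kurdyka and Paunescu \cite[Conjecture 3.3]{FKP} proposed a real counterpart for a smaller class of homeomorphisms. We state it mod $2$, as in \cite{FJS}.

\begin{conjecture}[Fukui-Kurdyka-Paunescu]\label{conj}
If a subanalytic, arc-analytic, bi-Lipschitz homeomorphism germ of $(\R^n,0)$ carries an irreducible real analytic germ $X$ onto another one $Y$, then $m(X,0)\equiv m(Y,0) \bmod 2$.
\end{conjecture}

The case of curves was treated by Risler \cite{Risler} and in \cite{FKP}. Valette \cite{Valette} settled the case of hypersurfaces by introducing the odd part of the tangent cone, and Sampaio \cite{S-diff,S-blow} used this set to prove further invariance results. Fernandes, Jelonek and Sampaio \cite[Theorem 4.2]{FJS} then proved the conjecture in general, even for reducible germs and for homeomorphisms defined only on $X$. The same authors showed later \cite{FJS-counter} that arc-analyticity cannot be omitted when $\dim X\geq 3$.

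The proof in \cite{FJS} is the only one we know of in full generality. It passes to the odd part of the tangent cone, and needs that this set computes the multiplicity mod $2$, is an Euler cycle, is antipodally symmetric, and is preserved by the pseudo-derivative of the homeomorphism. Three of these four facts are imported from earlier work of Valette and Sampaio. The multiplicities are then compared through the homology class, in a real projective space, of the graph of the pseudo-derivative over the odd part.

Here we give a proof that uses none of these facts and no homology (see Theorem \ref{main}). Let $h\colon X\to Y$ be the homeomorphism, and let $p$ and $q$ be generic linear projections of $X$ and $Y$ to $\R^d$, where $d=\dim X$. Consider
$$
H(x,s)=(1-s)\,p(x)+s\,q(h(x))
$$
on the cylinder $\{x\in X;\ \|x\|\le\varepsilon\}\times[0,1]$. The fibres of $H$ over $0$ and over a small generic value $v$ are finite graphs, and by arc-analyticity they have even valence inside the cylinder. So each has an even number of endpoints. They have the same number $k$ of endpoints on the wall of the cylinder. On the bottom and on the top, the fibre over $0$ has one endpoint each, while the fibre over $v$ has $m(X,0)$ and $m(Y,0)$ endpoints mod $2$. Therefore
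$$
m(X,0)+m(Y,0)+k\equiv 0\equiv 1+1+k \mod 2 .
$$
The only metric property of $h$ that enters is that $\|h(x)\|$ is comparable to $\|x\|$. Thus the theorem of \cite{FJS} extends to semi-bi-Lipschitz homeomorphisms, which need not preserve tangent cones (see Example \ref{ex}).

The tools are classical. Lemma \ref{mult} is the usual description of the multiplicity mod $2$ by real fibres, which is also the starting point of \cite{S-diff,FJS}. The idea of pulling both projections back to one space comes from \cite{FJS}, where that space is a graph. Lemma \ref{even} combines Kurdyka's arc-symmetry \cite{Kurdyka} with the pairing of the half-branches of an analytic curve \cite[\S 3]{Milnor-sing}; in \cite{FJS} this pairing gives the antipodal symmetry. Counting the endpoints of a curve in a cylinder is the standard proof of the homotopy invariance of the degree mod $2$ \cite[\S 4]{Milnor-top}. What we add is that the homotopy may be allowed to vanish on the wall, because the same count, applied to the singular fibre $H^{-1}(0)$, shows that it does so an even number of times.

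\section{Preliminaries}

Throughout, ``almost every'' refers to Lebesgue measure. A value that is not attained counts as a regular value.

\subsection{Arc-analytic and semi-bi-Lipschitz mappings}

\begin{definition}
A mapping $F\colon A\to\R^k$ on a real analytic set $A$ is {\bf arc-analytic} if $F\circ\gamma$ is analytic whenever $\gamma\colon(-1,1)\to A$ is analytic. It is {\bf subanalytic} if its graph is subanalytic. A germ has one of these properties if some representative has it.
\end{definition}

\begin{definition}[\cite{FJS}]
A germ of homeomorphism $h\colon (X,0)\to(Y,0)$ is {\bf semi-bi-Lipschitz at $0$} if there is $c>0$ such that
\begin{equation}\label{semi}
c\|x\|\le\|h(x)\|\le c^{-1}\|x\|\quad\text{for all $x\in X$ near $0$.}
\end{equation}
\end{definition}

Every bi-Lipschitz germ $h\colon (X,0)\to(Y,0)$ satisfies \eqref{semi}.

\subsection{Multiplicity of real analytic sets}

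Let $(X,0)\subset(\R^n,0)$ be a real analytic germ of dimension $d$, and let $X_\C\subset(\C^n,0)$ be its complexification. The germ $X_\C$ has complex dimension $d$, is invariant under conjugation, and satisfies $X_\C\cap\R^n=X$ (see \cite[Chapter V]{Narasimhan}). Its tangent cone $C(X_\C,0)$ is an algebraic cone of dimension $d$.

The {\bf multiplicity} $m(X,0)$ is by definition that of $X_\C$, and it is computed as follows (see \cite[\S\S 8 and 11]{Chirka}). Let $p\colon\C^n\to\C^d$ be linear with $\ker p\cap C(X_\C,0)=\{0\}$. Then there are a proper analytic germ $\sigma\subset(\C^d,0)$ and arbitrarily small neighbourhoods $U$ of $0\in\C^n$ such that
$$
\#\big(X_\C\cap U\cap p^{-1}(v)\big)=m(X,0)\quad\text{for all small $v\notin\sigma$.}
$$
We do not assume that $X$ has pure dimension. The components of $X_\C$ of dimension less than $d$ are mapped into $\sigma$.

\begin{lemma}\label{mult}
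Let $d\geq 1$. Almost every linear mapping $p\colon\R^n\to\R^d$ has the following properties.
\begin{itemize}
\item[(a)] There is $c>0$ such that $\|p(x)\|\ge c\|x\|$ for all $x\in X$ near $0$.
\item[(b)] If $N$ is a sufficiently small neighbourhood of $0$ in $X$, then
$$\#(N\cap p^{-1}(v))\equiv m(X,0)\mod 2$$
for almost every sufficiently small $v\in\R^d$.
\end{itemize}
\end{lemma}

\begin{proof}
The complex linear mappings whose kernel meets $C(X_\C,0)\setminus\{0\}$ lie in a proper algebraic set. Hence the complexification of almost every real $p$ satisfies $\ker p\cap C(X_\C,0)=\{0\}$. For such a $p$ and small $U$, there is $c>0$ with $\|p(z)\|\ge c\|z\|$ on $X_\C\cap U$, since all limits of $z/\|z\|$ as $z\to0$ in $X_\C$ belong to $C(X_\C,0)$. This gives (a).

Let $N\subset X\cap U$ be a neighbourhood of $0$ in $X$. The fibre $X_\C\cap U\cap p^{-1}(v)$ lies in the ball $\|z\|\le\|v\|/c$. So, for small real $v$, it is invariant under conjugation and its set of real points is $N\cap p^{-1}(v)$. The non-real points come in pairs and $\sigma\cap\R^d$ has measure zero, which gives (b).
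\end{proof}

\subsection{Subanalytic sets and curves}

We use three standard facts. For the first two, see \cite{BM} and \cite[\S 4]{DM}.

\begin{itemize}
\item[(S1)] Subanalytic homeomorphisms preserve dimension. If $g\colon A\to\R^k$ is continuous and has a bounded subanalytic graph, then $A$ has a finite stratification into smooth subanalytic manifolds on each of which $g$ is smooth. The strata of dimension $\dim A$ are open in $A$.
\item[(S2)] A compact subanalytic set of dimension at most $1$ is homeomorphic to a finite graph.
\item[(S3)] Near any of its points $z$, a subanalytic subset of $\R^\ell$ of dimension at most $1$ is contained in a finite union of injective analytic arcs $\gamma_i\colon[-1,1]\to\R^\ell$ with $\gamma_i(0)=z$, any two of which meet only at $z$.
\end{itemize}

As for (S3), such a set is semianalytic \cite[Theorem 6.1]{BM}, hence locally contained in a real analytic curve \cite[\S 2]{BM}. The $\gamma_i$ are the Puiseux parametrizations of the real branches of this curve (see \cite[Lemma 3.3]{Milnor-sing}, whose proof applies equally to analytic curves).

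\begin{definition}
Let $Z$ be a subanalytic set of dimension at most $1$. The {\bf valence} of $Z$ at $z\in Z$ is the number of half-branches of $Z$ issuing from $z$. An {\bf endpoint} of $Z$ is a point of valence $1$.
\end{definition}

\begin{lemma}\label{even}
Let $A$ be a real analytic subset of an open set of $\R^\ell$, let $F\colon A\to\R^k$ be arc-analytic, and let $z\in Z=F^{-1}(v)$. If, near $z$, the set $Z$ is subanalytic of dimension at most $1$, then its valence at $z$ is even.
\end{lemma}

\begin{proof}
Take arcs $\gamma_i$ as in (S3). Suppose that $\gamma_i(t_j)\in Z$ for a sequence of nonzero numbers $t_j\to0$. By the identity theorem, the local equations of $A$ vanish along $\gamma_i$ near $t=0$. Then $F\circ\gamma_i$ is defined and analytic near $0$, and by the identity theorem again it equals $v$ there. Thus, near $z$, each arc either lies in $Z$ or meets $Z$ only at $z$. It contributes two half-branches in the first case and none in the second.
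\end{proof}

\section{Proof of the Fukui-Kurdyka-Paunescu Conjecture}

We first observe that condition \eqref{semi} is strictly weaker than the bi-Lipschitz condition, even for polynomial homeomorphisms.

\begin{example}\label{ex}
In $\R^2$, let $X=\{y(y-x)=0\}$ and $Y=\{y(y-x^2)=0\}$. Then $h(x,y)=(x,xy)$ is a homeomorphism from $X$ onto $Y$ satisfying \eqref{semi}. It is not bi-Lipschitz, since it sends $(t,0)$ and $(t,t)$ to points at distance $t^2$. The tangent cone of $X$ consists of two lines, while that of $Y$ is a single line.
\end{example}

The following theorem contains \cite[Theorem 4.2]{FJS}, and hence Conjecture \ref{conj}.

\begin{theorem}\label{main}
Let $h\colon(X,0)\to(Y,0)$ be a subanalytic arc-analytic homeomorphism between real analytic germs $(X,0)\subset(\R^n,0)$ and $(Y,0)\subset(\R^m,0)$. If $h$ is bi-Lipschitz, or only semi-bi-Lipschitz at $0$, then $m(X,0)\equiv m(Y,0)\bmod 2$.
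\end{theorem}

\begin{proof}
By (S1), the two germs have the same dimension $d$. If $d=0$, both multiplicities are $1$, so let $d\ge1$. Represent $X$ by a $d$-dimensional analytic subset of an open ball, so small that $h$ is arc-analytic on $X$ and has a bounded subanalytic graph. Fix $q\colon\R^m\to\R^d$ satisfying Lemma \ref{mult} for $Y$, and put $g=q\circ h$. Stratify $X\setminus\{0\}$ as in (S1), so that $g$ is smooth on each stratum $S$.

\medskip
\noindent{\it The homotopy.} For a linear mapping $p\colon\R^n\to\R^d$, define
$$
H\colon X\times\R\to\R^d,\qquad H(x,s)=(1-s)\,p(x)+s\,g(x).
$$
This mapping is continuous, subanalytic and arc-analytic, and it vanishes on the axis $\{0\}\times\R$. For $(x,s)\in S\times(0,1)$, the linear mapping $p\mapsto(1-s)p(x)$ is onto $\R^d$, because $x\ne0$ and $s\neq1$. By the parametric transversality theorem \cite[Chapter 2, \S 3]{GP}, for almost every $p$ the point $0$ is a regular value of $H|_{S\times(0,1)}$ for all $S$. Fix such a $p$ which also satisfies Lemma \ref{mult} for $X$. Then each set
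$$
M_S=H^{-1}(0)\cap\big(S\times(0,1)\big)
$$
is either empty or a smooth manifold of dimension $\dim S+1-d\le1$.

\medskip
\noindent{\it The cylinder.} Let $r(x,s)=\|x\|$. By Sard's theorem, there are arbitrarily small $\varepsilon>0$ which are regular values of every $r|_{M_S}$. Fix one so small that $N=\{x\in X;\ \|x\|\le\varepsilon\}$ is compact, that Lemma \ref{mult}(b) applies to $N$ and to $h(N)$, and that on $N$ both $\|p(x)\|$ and $\|g(x)\|$ lie between $c\|x\|$ and $c^{-1}\|x\|$ for some $c>0$. The last requirement can be met by Lemma \ref{mult}(a) and \eqref{semi}. Put
$$
K=N\times[0,1],\qquad Z_v=K\cap H^{-1}(v)\quad(v\in\R^d).
$$
Let $\partial K$ be the union of the {\bf bottom} $N\times\{0\}$, the {\bf top} $N\times\{1\}$ and the {\bf wall} $W=K\cap\{r=\varepsilon\}$. On $Z_0$ we have $(1-s)\|p(x)\|=s\|g(x)\|$. Hence, with $\delta=c^2/2$,
\begin{equation}\label{delta}
(x,s)\in Z_0,\ x\neq0\quad\Longrightarrow\quad s=\frac{\|p(x)\|}{\|p(x)\|+\|g(x)\|}\in[\delta,1-\delta].
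\end{equation}

\begin{claim}\label{count}
If $\dim Z_v\le1$ and every point of $Z_v\cap\partial K$ is an endpoint of $Z_v$, then $\#(Z_v\cap\partial K)$ is even.
\end{claim}

\begin{proof}[Proof of Claim \ref{count}]
By (S2), $Z_v$ is a finite graph. Near each of its points outside $\partial K$, it coincides with the fibre $H^{-1}(v)$ in the analytic set $X\times\R$, so its valence there is even by Lemma \ref{even}. Thus $Z_v\cap\partial K$ is the set of vertices of odd valence. Their number is even, because the valences of all vertices add up to twice the number of edges.
\end{proof}

\begin{claim}\label{wall}
There is an integer $k$ such that, for all small $v$ including $v=0$, the set $Z_v\cap W$ has exactly $k$ points. These are endpoints of $Z_v$ and satisfy $0<s<1$.
\end{claim}

\begin{proof}[Proof of Claim \ref{wall}]
Let $z\in Z_0\cap W$. By \eqref{delta}, $z$ belongs to some $M_S$. Since $r|_{M_S}$ is a submersion at $z$, we have $\dim M_S=1$ and $\dim S=d$. In particular, $S$ is open in $X$. The kernel of $d_zH$ is the line $T_zM_S$, on which $d_zr$ is nonzero. Therefore $(H,r)$ is a system of local coordinates on $X\times(0,1)$ at $z$.

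It follows that the compact set $Z_0\cap W$ is discrete. Let $k$ be its cardinality, and choose disjoint open coordinate boxes around its points. In each box, $W=\{r=\varepsilon\}$ and $Z_v=\{H=v,\ r\le\varepsilon\}$. So, for small $v$, each box contains exactly one point of $Z_v\cap W$, and this point is an endpoint of $Z_v$. The rest of $W$ is compact and contains no zero of $H$, so it misses $Z_v$ for small $v$.
\end{proof}

\noindent{\it The fibre over $0$.} By \eqref{delta}, $Z_0$ is the union of the segment $\{0\}\times[0,1]$ and the sets $M_S\cap K$, so $\dim Z_0=1$. Again by \eqref{delta}, $Z_0$ coincides with this segment where $s<\delta$ or $s>1-\delta$. Hence it meets the bottom and the top only at $(0,0)$ and $(0,1)$, and both are endpoints. Claims \ref{count} and \ref{wall} give
\begin{equation}\label{zero}
1+1+k\equiv0\mod 2.
\end{equation}

\medskip
\noindent{\it A nearby fibre.} By Sard's theorem and Lemma \ref{mult}(b), we can choose $v\neq0$, small enough for Claim \ref{wall}, which is a regular value of $p|_S$, $g|_S$ and $H|_{S\times(0,1)}$ for all $S$, and for which
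\begin{align*}
a&:=\#\big(N\cap p^{-1}(v)\big)\equiv m(X,0)\mod 2,\\
b&:=\#\big(h(N)\cap q^{-1}(v)\big)\equiv m(Y,0)\mod 2.
\end{align*}
Then $Z_v$ misses the axis and has dimension at most $1$. It has $a$ points on the bottom and, since $h$ is injective, $b$ points on the top. By Claim \ref{wall}, none of these lies on the wall.

Let $(x,0)\in Z_v$, and let $S$ be the stratum containing $x$. Since $p|_S$ is a submersion at $x$, we have $\dim S=d$, and $(H,s)$ is a system of local coordinates on $X\times\R$ at $(x,0)$. Near this point $Z_v=\{H=v,\ s\ge0\}$, so $(x,0)$ is an endpoint. The same argument, with $g$ in place of $p$, applies on the top. Claims \ref{count} and \ref{wall} give
\begin{equation}\label{generic}
a+b+k\equiv0\mod 2.
\end{equation}
By \eqref{zero} and \eqref{generic}, $a\equiv b\bmod 2$, that is, $m(X,0)\equiv m(Y,0)\bmod 2$.
\end{proof}

\begin{remark}
Condition \eqref{semi} was used only to obtain \eqref{delta}, and neither of its two inequalities can be dropped. The mapping $t\mapsto(t^2,t^3)$ is an analytic homeomorphism from a line, of multiplicity $1$, onto a cusp, of multiplicity $2$, and it satisfies the upper bound. Its inverse is semialgebraic and satisfies the lower bound. The inverse is also arc-analytic: it equals $y/x$ away from the origin, so along any nonconstant analytic arc it is a continuous quotient of analytic functions.
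\end{remark}

\end{document}
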